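\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\dev{\operatorname{dev}}
\newcommand\dist{\operatorname{dist}}
\newcommand\lfs{\operatorname{lfs}}
\newcommand\M{{\mathcal M}}
\newcommand\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Two-dimensional meshes with the optimal rate of isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well the edge paths of a planar mesh can approximate
distances. Every polygon has quasi-uniform meshes of size $h$, with no angle
below $30^\circ$ except at sharper corners of the polygon, in which any two
vertices at geodesic distance $l$ are joined by an edge path of length
$l+O(\sqrt{hl})$. We prove that no quasi-uniform mesh of bounded aspect ratio
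does better. For graded meshes with $O(h^{-2})$ triangles, the optimal error
has order $h\log^{3/2}(1/h)$ if the aspect ratio is bounded and $h\log(1/h)$ if
it is not. These results settle the question of convergence rate left open by
the pinwheel-based mesh generator of Ganguly, Vavasis and Papoulia.
\end{abstract}

\section{Introduction}

In a cohesive finite element simulation of fracture, a crack can open only
along edges of the mesh, and the energy it consumes is proportional to its
length. If some straight segments can be imitated only by noticeably longer
edge paths, the mesh makes the material artificially tough in those directions.
One therefore wants meshes that are {\em isoperimetric}: as the mesh size $h$
tends to zero, distances along edges should converge to true distances. The
triangles must also be well shaped, since they carry the elasticity
computation.

Ganguly, Vavasis and Papoulia \cite{GVP} met both requirements with a mesh
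generator called PINW. For a polygon $\Omega$ with sharpest angle
$\theta_\Omega$, they proved that its triangles have aspect ratio
$O(\theta_\Omega^{-3})$ and that edge distances converge on an asymptotically
dense set of vertices. They gave no rate, and they asked whether another
approach could converge faster and lose less in aspect ratio. In this paper we
construct meshes with the optimal aspect ratio $O(\theta_\Omega^{-1})$ and with
error $O(\sqrt{hl})$ for every pair of vertices at distance $l$. We prove that
this rate is optimal among quasi-uniform meshes of bounded aspect ratio, the
class to which PINW meshes belong. We then remove these two restrictions in turn
and again find the exact order. Table~\ref{rates} lists the results.

\begin{table}[ht]
\caption{Optimal order of the error at a fixed distance, for meshes with
$O(h^{-2})$ triangles and edges of length at most $h$.}
\label{rates}
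\begin{center}
\begin{tabular}{llcc}
\hline
Meshes & Error & Upper bound & Lower bound\\
\hline
bounded aspect ratio, quasi-uniform & $h^{1/2}$ & Thm.~\ref{upper} & Thm.~\ref{lower}\\
bounded aspect ratio & $h\log^{3/2}(1/h)$ & Thm.~\ref{gradup} & Thm.~\ref{gradlow}\\
arbitrary & $h\log(1/h)$ & Thm.~\ref{gradup} & Thm.~\ref{gradlow}\\
\hline
\end{tabular}
\end{center}
\end{table}

In Section~\ref{back} we recall the deviation ratio and review earlier work.
Section~\ref{roads} constructs a point set containing nearly complete rows of
points in all directions and at all scales, and Section~\ref{route} shows how to
travel along these rows. Section~\ref{algo} turns the point set into a mesh,
whose aspect ratio and isoperimetry are analyzed in Sections~\ref{aspect}
and~\ref{final}. The matching lower bound is in Section~\ref{opt}, and graded
meshes are treated in Section~\ref{graded}.

\section{Deviation ratio and pinwheel tilings}
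\label{back}

Throughout, $\Omega$ is a closed connected region bounded by finitely many
disjoint simple polygons, and a {\em mesh} is a simplicial triangulation of
$\Omega$. Its {\em skeleton} is the union of its edges. We write $|pq|$ for
Euclidean distance, $|pq|_\Omega$ for geodesic distance in $\Omega$, and
$\dist_\M(p,q)$ for the length of a shortest path in the skeleton of $\M$. As
in \cite{GVP}, the {\em deviation ratio} is
$$\dev_l(\M)=\max\left\{\frac{\dist_\M(p,q)}{|pq|_\Omega}:
p,q\text{ vertices of }\M,\ |pq|\ge l\right\}.$$
A family of meshes has bounded aspect ratio if its angles are bounded below. It
is {\em quasi-uniform} if the ratio of the longest to the shortest edge is
bounded. A set is {\em $h$-separated} if its points are pairwise at least $h$
apart. The letters $c$ and $C$ denote positive constants that may change from
line to line. They are absolute unless a dependence is indicated, and so are the
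constants in $O(\cdot)$.

PINW is based on the pinwheel tiling \cite{Radin}, whose isoperimetric property
was proved by Radin and Sadun \cite{RS}. The first rate for this tiling is due
to Cai et al.\ \cite{Cai}: with tiles of unit size, the relative error at
distance $d$ is $O((\log\log d)^{-\xi})$ for some $\xi>0$. The pinwheel cannot
converge polynomially. After $m$ subdivisions it has only $O(m)$ edge
directions, so its relative error in some direction is at least $c/m^2$. Pach
and Tardos \cite{PT} obtained relative error $O(\log^{-2/3}d)$ from a different
recursive partition. Rimoli and Rojas \cite{RR} studied deviation ratios of
other meshes experimentally.

Polynomial rates are known for graphs whose edge lengths need not be Euclidean.
Cai et al.\ \cite{Cai} assigned weights to the square grid so that the additive
error is $O(d^{8/9})$, using a hierarchy of ``highways'' that are cut where they
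meet. Pach and Tardos \cite{PT} adapted this to an unweighted subgraph of a grid
with error $o(d^{5/6})$, the best bound we know of for unweighted planar graphs.
Our construction starts from the highway idea. The exponent $1/2$ comes from
choosing each highway adaptively and from controlling how many highways can
crowd into one place.

We shall often repair a path by the following standard fact.

\begin{lemma}
\label{detour}
Suppose all angles of $\M$ are at least $\theta$. If two points $p,q$ of the
skeleton are joined in $\Omega$ by a polygonal path of length $g$, then
$\dist_\M(p,q)\le g/\sin(\theta/2)$.
\end{lemma}
\begin{proof}
It suffices to treat two points on the boundary of one triangle. They lie on
sides meeting at an angle $\varphi\ge\theta$, at distances $a,b$ from the common
vertex, and $|pq|^2=a^2+b^2-2ab\cos\varphi\ge(a+b)^2\sin^2(\varphi/2)$.
\end{proof}

\section{A hierarchy of roads}
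\label{roads}

For each {\em level} $k\ge1$ put
$$N_k=2^k,\qquad w_k=N_k^3,\qquad D_k=N_k^4.$$
The {\em directions} of level $k$ are $\pi j/N_k$ for $0\le j<N_k$. For each
direction, let $(u,v)$ be the Cartesian coordinates rotated by that angle. We
partition the points with integer $u$ and $v$ into {\em bricks}
$$bD_k\le u<(b+2)D_k,\qquad aw_k\le v<(a+1)w_k,$$
where $a,b$ are integers of the same parity. A brick consists of $w_k$
{\em rows}, each having $2D_k$ points at unit spacing.

\begin{lemma}
\label{sites}
There is a $1$-separated set $S$ in the plane such that every brick of every
level $k$ has a row all but $O(N_k^2)$ of whose points belong to $S$.
\end{lemma}

We call this row the {\em road} of the brick.

\begin{proof}
Each brick offers finitely many choices of a row and a subset of it, and
separation is a condition on two bricks at a time. By compactness, it suffices
to treat a finite set of bricks with a constant independent of that set.

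We process the levels in decreasing order, choosing roads and {\em accepting}
some of their points. For $k'>k$ let
$$\rho(k,k')=2^{\min(k,\,k'-k)/8}.$$
A point of a level-$k$ brick is {\em blocked} if it is at distance less than
$\rho(k,k')$ from an accepted point of some level $k'>k$. Once the roads of
level $k$ are chosen, we accept each of their points that is not blocked and is
at distance at least $1$ from all points of the other roads of level $k$. The
set $S$ of accepted points is $1$-separated. We show that the roads can be
chosen so that, with absolute constants $C_1$ and $m$,
\begin{enumerate}
\item[(i)] each road of level $k$ has at most $C_1N_k^2$ blocked points, and
\item[(ii)] each disk of radius $N_k^{3/2}$ meets at most $m$ roads of level $k$.
\end{enumerate}
Fix $k$, drop the subscript $k$, and assume (ii) for all higher levels.

{\em Losses within a level.} Fix a road of level $k$. Other roads of that level
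and direction lie in the same lattice and cause no loss. A different direction
makes an angle $\varphi$ with the road, where $\sin\varphi\ge1/N$. The number of
roads in that direction that come within distance $1$ of ours is
$O(1+D\sin\varphi/w)=O(N\sin\varphi)$, and each of them eliminates
$O(1/\sin\varphi)$ points. The loss from all $N$ directions is $O(N^2)$. Hence
(i) implies the lemma.

{\em Blocking by nearby levels.} Fix a brick $B$ of level $k$ and a level $k'$
with $k<k'\le3k/2$. Write $N'=N_{k'}$ and $\rho=\rho(k,k')$. The directions of
level $k'$ make angles $\varphi=\pi i/N'$ with $B$, for $0\le i<N'$. In each
direction, $O(1+D\sin\varphi/w_{k'})$ roads come within distance $\rho$ of $B$.
Each blocks $O(\rho w/\sin\varphi)$ points of $B$ if $i\ne0$, and $O(\rho D)$
points if $i=0$. Summing over $i$, level $k'$ blocks
$$O\bigl(\rho w\,[\,N+N'\log N'+N^4/N'^2\,]\bigr)$$
points of $B$. Now sum over $k'$. Since $\rho\le N^{1/8}$ and $N'\le N^{3/2}$,
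the first two terms contribute $O(wk^2N^{13/8})$. The third contributes
$O(wN^2\sum_{i\ge1}2^{i/8}4^{-i})$. The total is $O(wN^2)$.

{\em Blocking by distant levels.} Consider the levels $k'>3k/2$, and let
$r=N^{9/4}$. Cover $B$ by $O(Dw/r^2)$ squares of side $r/2$. A point in one of
these squares can be blocked only from the concentric disk of radius $r$. Since
$r\le N_{k'}^{3/2}$, this disk meets at most $m$ roads of each distant level.
If it contains accepted points of levels $k_1<k_2$, then
$\rho(k_1,k_2)\le2r$, that is,
$$\min(k_1,\,k_2-k_1)\le18k+8.$$
So only $O(k)$ levels have accepted points in the disk. A road blocks
$O(N^{1/8}r)$ points in the square. The distant levels therefore block
$$O(Dw\,r^{-2}\cdot km\cdot N^{1/8}r)=O(mkwN^{15/8})=O(mwN^2)$$
points of $B$.

{\em Choice of the roads.} By the last two estimates, at least half of the $w$
rows of each brick satisfy (i), with $C_1$ depending only on $m$. Choose one of
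these rows uniformly at random, independently for each brick of level $k$. Let
$R=N^{3/2}$. Every disk of radius $R$ lies in a disk of radius $2R$ centered at
a point of $R\Z^2$. One such larger disk meets $O(N)$ bricks of level $k$, and
it meets the road of each with probability $O(R/w)=O(N^{-3/2})$. The event that
it meets more than $m$ roads thus has probability at most
$$p=(CN^{-1/2})^m/m!,$$
where $C$ does not depend on $m$. This event shares a brick with at most
$d=O(D^2/R^2)=O(N^5)$ other such events. By the Lov\'asz local lemma \cite{AS},
all the events can be avoided if $3p(d+1)\le1$. That inequality holds for every
$k$ when $m\ge10$ is a sufficiently large absolute constant. This gives (ii).
\end{proof}

\section{Isoperimetric property}
\label{route}

A {\em link} is a unit segment joining two consecutive points of a road, both of
which are in $S$. The next lemma shows that a segment can be imitated by a path
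made almost entirely of links, even near the boundary of a region.

\begin{lemma}
\label{routing}
Let $K$ be a triangle whose inradius is at least $\kappa$ times its diameter,
and let $p,q\in K$ and $l=|pq|$. There is a polygonal path in $K$ from $p$ to
$q$ of length at most $l+C\sqrt l$ that, apart from portions of total length at
most $C\sqrt l$, consists of links at distance at least $2$ from $\partial K$.
Here $C$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
Constants in this proof depend on $\kappa$. Define the {\em cost} of a path from
$p$ to $q$ to be its length minus $l$, plus the length of the portions that are
not links of the required kind. The straight segment has cost at most $l$, which
suffices when $l$ is below any constant $l_0$.

Let $l>l_0$, with $l_0$ large. Choose the level with $D/16<l\le D$, so that
$w=O(l^{3/4})$. Let $p_1,q_1$ be the points of $pq$ at distance $l/10$ from $p$
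and $q$ respectively. The inradius $r$ of $K$ is at least $\kappa l\ge6w$. Move
$p_1$ and $q_1$ toward the incenter by the fraction $6w/r$ of their distances to
it, obtaining $p_2$ and $q_2$. Each point moves by at most $6w/\kappa$. By
convexity, the disks of radius $6w$ about $p_2$ and $q_2$ lie in $K$.

Take a direction of this level within $\pi/(2N)$ of the direction of $p_2q_2$.
In its coordinates, the $u$-coordinates of $p_2$ and $q_2$ differ by less than
$D$, and their $v$-coordinates differ by at most $2w$. Choose $b$ so that both
$u$-coordinates lie in $[bD,(b+2)D)$, and choose $a\equiv b\pmod2$ with
$|v(p_2)-aw|\le w$. The road of this brick has points $p_3,q_3$ within $5w$ of
$p_2,q_2$. The segment $p_3q_3$ lies in $K$ at distance at least $w\ge2$ from
$\partial K$. By Lemma~\ref{sites}, all but $O(N^2)=O(\sqrt l)$ of its unit
segments are links.

Each of the segments $pp_3$, $p_3q_3$, $q_3q$ advances at least $l/20$ in the
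direction of $pq$ and moves $O(w)$ sideways. Their total length is therefore
$l+O(w^2/l)=l+O(\sqrt l)$. Also, $|pp_3|$ and $|q_3q|$ are at most $l/9$. Join
$p$ to $p_3$ and $q_3$ to $q$ recursively. If these two paths have cost at most
$C\sqrt{l/9}$ each, the whole path has cost at most
$\frac23C\sqrt l+O(\sqrt l)$. For large $C$ this is at most $C\sqrt l$, and the
lemma follows by induction.
\end{proof}

\section{Meshing an arbitrary region}
\label{algo}

We now describe the mesh generator, which we call ROAD. It is summarized in
Figure~\ref{alg}. The last two steps follow Chew \cite{Chew}, and the removal of
sharp corners follows Ruppert \cite{Ruppert}. We assume throughout that $h$ is
sufficiently small in terms of $\Omega$.

\begin{figure}[ht]
\begin{center}
\framebox{\begin{minipage}{0.9\textwidth}
\begin{center}{\bf Algorithm ROAD}\end{center}
\begin{enumerate}
\item At each corner with interior angle above $300^\circ$, cut off four kites.
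The kites and the rest of $\Omega$ are the {\em pieces}.
\item At each corner with interior angle below $60^\circ$, remove a {\em cap}:
the isosceles triangle with that apex and with base of length $h$.
\item Divide each side of each piece into equal segments with length in
$[h,4h/3]$, and place points at their ends.
\item In each piece, place the points of $hS$ that are at distance at least $h$
from its boundary.
\item In each piece, extend these points to a maximal $h$-separated subset of
the piece.
\item For each piece, form a Delaunay triangulation of its points and keep the
triangles inside the piece. Output these triangles and the caps.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{The steps of the ROAD algorithm.}
\label{alg}
\end{figure}

Step 1 does not depend on $h$. At a corner of angle $\varphi>300^\circ$, draw
five short radii of equal length, spaced $\varphi/4$ apart, with the first and
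last along $\partial\Omega$. The perpendiculars at their ends complete four
kites with angles $\varphi/4$, $90^\circ$, $180^\circ-\varphi/4$, $90^\circ$.
The new angles of the remaining piece are $90^\circ$, $180^\circ$ and
$180^\circ+\varphi/4$. Thus adjacent pieces share whole sides, and all angles of
all pieces lie in $[60^\circ,300^\circ]$, except for sharp corners of $\Omega$.

In Step 3 the base of a cap is left undivided. Any other side has length
$L\ge3h$ and is divided into $\lfloor L/h\rfloor$ parts. The points placed on
the boundary of a piece are $h$-separated. Indeed, for two sides that meet, this
follows from the bounds on the angles. For the two sides leading to a cap, it
holds because the base has length $h$. All other pairs of sides are far apart
compared with $h$. Step 4 preserves separation, so Step 5 makes sense.

Step 5 adds no point on a boundary segment, since these segments are shorter
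than $2h$. Hence the subdivisions of adjacent pieces agree on their common
sides.

\section{Analysis of aspect ratio}
\label{aspect}

The next lemma explains why we never have to force an edge into the
triangulation.

\begin{lemma}
\label{gabriel}
Let $V$ be $h$-separated, and let $a,b\in V$ with $0<|ab|<\sqrt2\,h$. Then the
closed disk with diameter $ab$ contains no other point of $V$. In particular,
$ab$ is an edge of every Delaunay triangulation of $V$.
\end{lemma}
\begin{proof}
A point $z$ of the disk satisfies $|za|^2+|zb|^2\le|ab|^2<2h^2$.
\end{proof}

\begin{theorem}
\label{angles}
The output of ROAD is a mesh of $\Omega$. Every triangle other than a cap has
angles in $[30^\circ,120^\circ]$ and edge lengths in $[h,2h]$. The smallest
angle of the mesh is at least $\min(30^\circ,\theta_\Omega)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{gabriel}, the boundary segments of a piece $P$ are Delaunay edges,
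so Step 6 triangulates $P$. Let $\tau$ be one of its triangles, with circumdisk
$B$ and circumcenter $o$.

We claim that $o\in P$. Otherwise, the segment from a generic interior point of
$\tau$ to $o$ crosses a boundary segment $ab$ inside $B$. Neither $a$ nor $b$ is
interior to $B$, so $ab$ contains a chord of $B$ that separates the interior of
$\tau$ from $o$. The part of $B$ beyond this chord lies in the disk with
diameter $ab$. That disk then contains all three vertices of $\tau$, contrary to
Lemma~\ref{gabriel}.

If the radius of $B$ were at least $h$, then $o$ could have been added in
Step~5. So the radius is less than $h$. The edges of $\tau$ therefore have
lengths in $[h,2h]$, and the law of sines shows that each angle exceeds
$30^\circ$. Finally, the smallest angle of a cap is an angle of $\Omega$.
\end{proof}

The legs of a cap have length $O(h/\theta_\Omega)$, so these meshes are
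quasi-uniform. Their aspect ratio is $O(\theta_\Omega^{-1})$. This order cannot
be improved, because every mesh has an angle at most $\theta_\Omega$.

\section{Isoperimetry of the final mesh}
\label{final}

\begin{theorem}
\label{upper}
There is a constant $C$, depending only on $\Omega$, such that any two vertices
$p,q$ of the mesh $\M$ produced by ROAD satisfy
$$\dist_\M(p,q)\le|pq|_\Omega+C\sqrt{h\,|pq|_\Omega}.$$
In particular, $\dev_l(\M)\le1+C\sqrt{h/l}$ for every $l$.
\end{theorem}
\begin{proof}
Fix a triangulation of the pieces of Step 1, independent of $h$. A geodesic of
$\Omega$ meets each of its triangles in a connected set. So the geodesic from
$p$ to $q$ is a union of boundedly many segments, each lying in one such
triangle $K$. Replace each segment by the path of Lemma~\ref{routing}, scaled by
$h$.

The scaled links on this path are at distance at least $2h$ from $\partial K$.
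Every point of a cap is within $h$ of $\partial\Omega$, so the ends of these
links were placed in Step~4. By Lemma~\ref{gabriel}, the links are edges of
$\M$. The gaps between them have total length at most $C\sqrt{h|pq|_\Omega}$,
and each gap begins and ends at a vertex. Replace the gaps by edge paths using
Lemma~\ref{detour} and Theorem~\ref{angles}.
\end{proof}

The same construction applies to the whole plane. Part (b) below lowers the
exponent $5/6$ of \cite{PT} to $1/2$ for planar graphs on $\Z^2$, although our
graph is not a subgraph of a grid. The passage from (a) to (b) is the one used
in \cite{PT}.

\begin{corollary}
\label{plane}
{\rm(a)} The plane has a Delaunay triangulation with angles in
$[30^\circ,120^\circ]$ and edge lengths in $[1,2]$, in which any two vertices at
distance $d$ are joined by an edge path of length $d+O(\sqrt d)$.

{\rm(b)} There is an unweighted planar graph of bounded degree on $\Z^2$ in which
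any two vertices at Euclidean distance $d$ have graph distance between $d-O(1)$
and $d+O(\sqrt d)$.
\end{corollary}
\begin{proof}
For (a), extend $S$ to a maximal $1$-separated set and take a Delaunay
triangulation. Argue as above, with $K$ a large equilateral triangle.

For (b), fix a large integer $m$. Replace each link by a path of $m$ edges and
every other edge by a path of $2m$ edges. The graph distance between original
vertices $p,q$ is at least $m|pq|$. It is at most $m|pq|+O(\sqrt{|pq|})$,
because the repaired gaps contain $O(\sqrt{|pq|})$ edges. Assign each
subdivision vertex to an end of its edge. Degrees are at most $12$, so $p$ and
the vertices assigned to it number at most $24m+1$. Map them injectively to
lattice points in the open disk of radius $m/2$ about $mp$. These disks are
disjoint. Attach each unused lattice point as a leaf to the image of an original
vertex $p$ for which $mp$ is nearest. Every lattice point is now within $O(1)$
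of the image of an original vertex in both metrics.
\end{proof}

\section{Optimality of the rate}
\label{opt}

The idea of the lower bound is that nearly straight paths must cross at many
different places. If their directions are close and the mesh has no small
angles, one of the two paths has to turn sharply at each such place.

Bhore et al.\ \cite{Bhore} counted crossings between two bundles of nearly
straight paths in their work on noncrossing spanners. They used an incidence
theorem for tubes, which loses an arbitrarily small power. We need a count with
no loss. We obtain it from a version of C\'ordoba's $L^2$ argument
\cite{Cordoba} for paths that are allowed to bend.

For a slope $s\in[0,1]$, the {\em waste} of a polygonal path is its length minus
the component of its displacement in the direction $(1,s)$. A segment of length
$g$ at angle $\varphi$ to this direction has waste $g(1-\cos\varphi)$. Waste is
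thus nonnegative and additive.

\begin{lemma}
\label{drift}
If a path has waste at most $\eta$ for the slope $s$, and two of its points
differ by the vector $(X,Y)$, then $|Y-sX|\le3\sqrt{\eta|X|}+4\eta$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the components of the displacement from the earlier point to
the later one, along and across $(1,s)$. Then $\sqrt{a^2+b^2}\le a+\eta$, so
$b^2\le2a\eta+\eta^2$. Since $a\le\sqrt2|X|+|b|$, we get
$(|b|-\eta)^2\le2\sqrt2\,\eta|X|+2\eta^2$. Now use $|Y-sX|\le\sqrt2|b|$.
\end{proof}

Given $t,\eta>0$ and $\beta\in(0,1/2]$, from now on let
$$w=100\sqrt{\eta t},\qquad\sigma=w/t.$$
For $s_0\in[0,\sigma]$, the {\em test lines} are
$$y=iw+s_jx,\qquad s_j=s_0+j\sigma,\qquad 0\le i<t/w,\quad0\le j<\beta/\sigma,$$
with $i,j$ integers. We only consider $t/\eta$ large. Then all slopes are at
most $2\beta$, and there are at most $t/\eta$ test lines. A polygonal path
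{\em follows} a test line if it starts on $x=0$ within $w/10$ of $(0,iw)$, ends
on first reaching $x=t$, and has waste at most $\eta$ for the slope $s_j$.

\begin{lemma}
\label{cross}
For each $\beta$ there is a constant $C_\beta$ with the following property. Let
$t\ge C_\beta\eta$, and suppose that for all but a fraction $1/C_\beta$ of the
test lines we are given a path that follows the line. Then the rectangle
$R=[t/8,7t/8]\times[-2t,4t]$ contains an $\eta$-separated set of at least
$(t/\eta)^2/C_\beta$ points, each of which is the last point at which one of the
given paths meets another.
\end{lemma}
\begin{proof}
Scale so that $\eta=1$. By Lemma~\ref{drift}, over $0\le x\le t$ each path stays
within vertical distance $w/5$ of its line. Take equally spaced vertical lines
from $x=0$ to $x=t$, with spacing in $[1,2]$. For a path $\gamma$ with slope
$s_j$, let $f_\gamma$ be the piecewise linear function interpolating its first
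points on these lines, and put $u_\gamma=f_\gamma'-s_j$. Lemma~\ref{drift} gives
$|u_\gamma|\le7$. It also shows that each point $(x,y)$ of $\gamma$ with
$0\le x\le t$ has $|y-f_\gamma(x)|=O(1)$. The graph of $f_\gamma$ is inscribed
in $\gamma$, so its waste is at most $1$. Because its slopes are bounded, this
implies
\begin{equation}
\label{energy}
\int_0^tu_\gamma^2\,dx=O(1).
\end{equation}

{\em A block of slopes covers a fixed fraction of the area.} Consider $N\ge10$
consecutive values of $j$, and suppose that at least half of their test lines
have paths. Let $n\ge Nt/(2w)$ be the number of these paths, and let
$\lambda=w/N$. Let $U$ be the set of $(x,y)$ with $t/4\le x\le3t/4$ such that
$|y-f_\gamma(x)|\le\lambda$ for at least one of them. We claim that
\begin{equation}
\label{cover}
\operatorname{area}(U)\ge c_0t^2
\end{equation}
for an absolute constant $c_0>0$.

For two paths of the block, let
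$E_{\gamma\gamma'}=\{x\in[0,t]:|f_\gamma(x)-f_{\gamma'}(x)|\le2\lambda\}$. Let
$m_\gamma(x)$ count the paths $\gamma'$ with $x\in E_{\gamma\gamma'}$, including
$\gamma$ itself, and set
$$I=\sum_{\gamma,\gamma'}|E_{\gamma\gamma'}|=\sum_\gamma\int_0^tm_\gamma\,dx.$$
The graphs of two paths with the same $j$ are at least $3w/5>4\lambda$ apart.
Hence the paths counted by $m_\gamma(x)$ have distinct values of $j$.

Let $\gamma,\gamma'$ have indices $(i,j)$ and $(i',j')$ with $j\ne j'$, and put
$\Delta=f_\gamma-f_{\gamma'}$. The integral of
$\Delta'=(j-j')\sigma+u_\gamma-u_{\gamma'}$ over $E_{\gamma\gamma'}$ is the net
change in the truncation of $\Delta$ to $[-2\lambda,2\lambda]$. Its absolute
value is at most $4\lambda$, so
\begin{equation}
\label{pair}
|E_{\gamma\gamma'}|\le\frac{4\lambda}{\sigma|j-j'|}
+\int_{E_{\gamma\gamma'}}\frac{|u_\gamma|+|u_{\gamma'}|}{\sigma|j-j'|}\,dx.
\end{equation}
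If $E_{\gamma\gamma'}$ is nonempty, then $|i-i'+(j-j')x/t|\le1$ for some
$x\in[0,t]$. For given $\gamma$ and $j'$, this allows at most
$|j-j'|+3\le4|j-j'|$ values of $i'$. The first terms of (\ref{pair}), summed
over pairs with $E_{\gamma\gamma'}$ nonempty, thus total at most
$16nN\lambda/\sigma=16nt$.

For the second terms, note that a sum of $1/|j-j'|$ over at most $m$ distinct
values $j'\ne j$ is at most $2\sqrt m$, by the Cauchy--Schwarz inequality. By
symmetry, (\ref{energy}), and $1/\sigma=\sqrt t/100$, these terms total at most
$$\frac4\sigma\sum_\gamma\int_0^t|u_\gamma|\sqrt{m_\gamma}\,dx
=O\bigl(\sqrt{nt}\,\sqrt I\bigr).$$
The pairs $\gamma=\gamma'$ add $nt$. Therefore $I\le17nt+O(\sqrt{ntI})$, which
gives $I=O(nt)$.

For $t/4\le x\le3t/4$, let $g(x,y)$ count the paths with
$|y-f_\gamma(x)|\le\lambda$. Then $\int g=\lambda nt$ and
$\int g^2\le2\lambda I$. So
$\operatorname{area}(U)\ge(\int g)^2/\int g^2\ge c\lambda nt\ge ct^2/2$, proving
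(\ref{cover}).

{\em Different blocks overlap.} Let $J=\lceil4/c_0\rceil$ and
$N=\lfloor\beta/(2J\sigma)\rfloor$. Form $2J$ consecutive blocks of $N$ values of
$j$, and keep every second block. If $C_\beta$ is large, then (\ref{cover})
applies to each block, and $N\sigma\ge\alpha$, where $\alpha=\beta/(4J)$. Slopes
from different kept blocks differ by at least $\alpha$, and
$\lambda=w\sigma/(N\sigma)\le10^4/\alpha$. The $J$ sets $U$ have total area at
least $4t^2$. They lie in $[t/4,3t/4]\times[-t,3t]$, which has area $2t^2$.
Hence the set $Z$ of points covered at least twice has area at least $2t^2/J$.

{\em Overlaps give crossings.} Let $z=(x_0,y_0)\in Z$. Two paths whose slopes
differ by at least $\alpha$ meet the line $x=x_0$ within $\lambda+O(1)$ of $z$.
By Lemma~\ref{drift}, the points of each satisfy
$$|y-y_0-s(x-x_0)|\le3\sqrt{|x-x_0|}+\lambda+O(1),$$
where $s$ is the slope of its test line. So there is an $L$, depending only on
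$\beta$, such that one path is strictly above the other for $x\ge x_0+L$ and
strictly below it for $x\le x_0-L$. Both paths traverse the strip between these
lines, so they meet. All their common points lie within a distance
$L'=L'(\beta)\ge1$ of $z$. A maximal $3L'$-separated subset of $Z$ has at least
$c(\beta)t^2$ points. For each of them take the last point of one path that lies
on the other. These points are $1$-separated, and they lie in $R$ when
$C_\beta$ is large.
\end{proof}

\begin{lemma}
\label{short}
In Lemma~\ref{cross}, suppose that the paths are simple and lie in the skeleton
of a mesh with edges of length at most $t/10$, and that $R$ is interior to
$\Omega$. Then the points found there are vertices. If moreover all angles of
the mesh are at least $\theta=8\beta$, then at least half of these vertices are
incident with an edge of length at most $C(\theta)\eta^2/t$.
\end{lemma}
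\begin{proof}
Let $v$ be the last point of $\gamma$ on $\gamma'$. It is not an end of either
path. If it were interior to an edge, both paths would contain a neighborhood of
$v$ in that edge, and $v$ would not be last. So $v$ is a vertex, and the two
paths leave it along different edges.

These edges form an angle at least $\theta$, so one of them makes an angle at
least $\theta/2$ with the positive $x$-axis. It then makes an angle at least
$\theta/2-2\beta=\theta/4$ with the test line of its path. If its length is
$g_v$, it contributes at least $g_v(1-\cos(\theta/4))$ to the waste of that
path. Different vertices give different contributions, and the total waste of
all paths is at most $\eta\cdot t/\eta=t$. Thus $\sum_vg_v\le C(\theta)t$. The
sum has at least $(t/\eta)^2/C_\beta$ terms, and at least half of them are at
most twice the average.
\end{proof}

We can now show that Theorem~\ref{upper} is sharp at every scale $l$.

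\begin{theorem}
\label{lower}
Given $\theta>0$ and $\Lambda\ge1$, there are $c,C>0$ with the following
property. Let $\M$ be a mesh with all angles at least $\theta$ and all edge
lengths in $[h/\Lambda,h]$. If $l\ge Ch$ and $\Omega$ contains a disk of radius
$10l$, then
$$\dev_l(\M)\ge1+c\sqrt{h/l}.$$
\end{theorem}
\begin{proof}
Write $\dev_l(\M)=1+\delta$. Place the origin at the center of the disk, and take
$t=l$, $\eta=2\delta l+4h$, $\beta=\theta/8$ and $s_0=0$. It suffices to prove
$\eta\ge c\sqrt{hl}$, since the term $4h$ is negligible when $l/h$ is large. We
may therefore assume $t\ge C_\beta\eta$.

On each test line take the points with abscissas $-h$ and $t+h$, and choose
vertices $p,q$ within $h$ of them. Then $l\le|pq|\le2l$, so a shortest edge path
from $p$ to $q$ has waste at most $\eta$. By Lemma~\ref{drift}, its first point
on $x=0$ is within vertical distance
$2h+3\sqrt{2h\eta}+4\eta\le7\eta\le w/10$ of the line. Its portion from there to
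its first point on $x=t$ thus follows the line. By Lemma~\ref{short}, some edge
has length at most $C(\theta)\eta^2/l$. This length is at least $h/\Lambda$,
which gives the required bound on $\eta$.
\end{proof}

Lemma~\ref{cross} also closes a gap in \cite{Bhore}. A {\em noncrossing Steiner
$(1+\epsilon)$-spanner} of a point set is a plane straight-line graph, possibly
with additional (Steiner) vertices, that joins any two of the points $p,q$ by a
path of length at most $(1+\epsilon)|pq|$. It is shown in \cite{Bhore} that
$O(n\epsilon^{-3/2})$ Steiner vertices suffice for $n$ points. The lower bound
there is $c(\mu)n\epsilon^{-3/2+\mu}$ for every $\mu>0$, and it is made sharp
only under a restriction on the directions of the edges.

\begin{corollary}
For small $\epsilon$ and $n\ge C\epsilon^{-1/2}$, there is a set of $n$ points
for which every noncrossing Steiner $(1+\epsilon)$-spanner has at least
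$cn\epsilon^{-3/2}$ Steiner vertices.
\end{corollary}
\begin{proof}
Take $t=1$, $\eta=2\epsilon$, $\beta=1/2$ and $s_0=0$. Consider the
$O(\epsilon^{-1/2})$ points $(0,iw)$ and $(1,iw)$ with $0\le i\le2/w$. Each test
line joins two of them, and a shortest spanner path between these, stopped on
reaching $x=1$, follows the line. By Lemma~\ref{cross} and the first paragraph
of the proof of Lemma~\ref{short}, the spanner has at least $c\epsilon^{-2}$
vertices in $R$. Now use $cn\sqrt\epsilon$ distant copies of this configuration,
and put any remaining points far away.
\end{proof}

\section{Graded meshes}
\label{graded}

The proof of Theorem~\ref{lower} suggests how to escape it: make the triangles
very small where paths cross. We show that this gives a much better rate with
the same order of triangles, and we determine that rate.

The upper bound uses a Poisson line process of intensity $\mu$. Its mean measure
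is $\mu\,dr\,d\varphi$, where $\varphi$ is the direction of a line and $r$ is its
signed distance from the origin. Aldous and Kendall \cite{AK} showed that
walking around a convex cell bounded by such lines gives an expected excess
length $O(\mu^{-1}\log\mu)$. We need a version that holds for all pairs of points
at once.

\begin{lemma}
\label{poisson}
Fix a triangle $K$. With probability tending to $1$ as $\mu\to\infty$, any two
points $p,q\in K$ are joined in $K$ by a path of length at most
$|pq|+C\mu^{-1}\log\mu$. Apart from $O(1)$ portions of total length at most
$C\mu^{-1}\log\mu$, it is a simple path along the random lines and $\partial K$.
Here $C$ depends on $K$.
\end{lemma}
\begin{proof}
First fix $p=(0,0)$ and $q=(l,0)$. Let $k_1=\lceil\log_4\mu\rceil$. For
$0\le k\le k_1$, consider the lines with slope in $(2^{-k-1},2^{-k}]$, and take
the one passing lowest above $p$, at height $X_k$. These classes of lines are
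disjoint, so the variables $2^{-k}X_k$ are independent exponentials with means
$O(1/\mu)$. In the same way, choose lines of negative slope passing at heights
$Y_k$ above $q$.

Let $f$ be the lower envelope of the chosen lines on $[0,l]$, and let $G$ be the
convex region between $pq$ and the graph of $f$. The boundary of $G$ with $pq$
removed has length at most $l+X_0+Y_0+\frac12\int f'^2$. For $k\le k_1-2$, the
$k$th line of positive slope is below the $(k+2)$nd only where
$x\le2^{k+2}X_{k+2}$. So it contributes at most $16\cdot2^{-k-2}X_{k+2}$ to
$\int f'^2$. The two flattest lines contribute $O(l/\mu)$. The same holds for
negative slopes, so the length exceeds $l$ by
$$O\Bigl(l/\mu+\sum_{k}2^{-k}X_k+\sum_k2^{-k}Y_k\Bigr).$$
Each sum has $O(\log\mu)$ independent exponential terms. By Markov's inequality
for its exponential moment, it exceeds $C\mu^{-1}\log\mu$ with probability at
most $\mu^{-5}$, for a suitable $C$.

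Our path is the boundary of $G\cap K$ with $pq$ removed, or $pq$ itself if that
segment lies in $\partial K$. It is no longer than the path around $G$, since
perimeter is monotone on convex sets. It leaves the lines and $\partial K$ only
along the two vertical sides of $G$. Finally, take a union bound over all pairs
from a set of $O(\mu^2)$ points that is $1/\mu$-dense in $K$, and join arbitrary
points to this set by segments.
\end{proof}

We also use the guarantee for Delaunay refinement. For a plane straight-line
graph $X$, the {\em local feature size} $\lfs(z)$ is the radius of the smallest
disk centered at $z$ that meets two disjoint vertices or segments of $X$.
Suppose the outer boundary of $X$ is a square $Q$, and adjacent segments meet at
angles at least $\theta_*$. Then $Q$ has a mesh whose vertices and skeleton
contain the vertices and segments of $X$, whose angles are at least
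$c(\theta_*)$, and which has at most $C(\theta_*)\int_Q\lfs^{-2}$ triangles. This
is Ruppert's theorem \cite{Ruppert}, as extended to small input angles by
Miller, Pav and Walkington \cite{MPW}.

\begin{theorem}
\label{gradup}
For each $\Omega$ there are $A,C,\theta>0$ such that, for all small $h$, there are
meshes $\M'$ and $\M''$ with edges of length at most $h$, with at most $Ah^{-2}$
triangles, and with the following properties.

{\rm(a)} All angles of $\M'$ are at least $\theta$, and
$\dist_{\M'}(p,q)\le|pq|_\Omega+Ch\log^{3/2}(1/h)$ for all its vertices $p,q$.

{\rm(b)} $\dist_{\M''}(p,q)\le|pq|_\Omega+Ch\log(1/h)$ for all vertices $p,q$ of
$\M''$.
\end{theorem}
\begin{proof}
Constants here depend on $\Omega$, and it suffices to obtain edges of length
$O(h)$. Fix a coarse triangulation of $\Omega$. As in Theorem~\ref{upper}, we
split a geodesic into $O(1)$ segments lying in coarse triangles. We replace each
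segment by the path of Lemma~\ref{poisson}.

For (b), divide each coarse triangle into $\lceil1/h\rceil^2$ congruent similar
triangles, and overlay the resulting uniform mesh with random lines of intensity
$\mu=1/h$. With positive probability, Lemma~\ref{poisson} holds in every coarse
triangle and $O(\mu)$ lines meet $\Omega$. The overlay then has $O(h^{-2})$
vertices. Triangulate its convex faces without new vertices. The path has $O(1)$
gaps. Each end of a gap is on the uniform skeleton or is joined to it by a
segment of length $O(h)$ along a random line. So Lemma~\ref{detour}, applied to
the uniform mesh, repairs the gaps at a total cost $O(h\log(1/h))$.

For (a), take
$$\mu=h^{-1}\log^{-1/2}(1/h),\qquad\delta=\mu^{-4}.$$
Call the lines containing coarse edges {\em fixed}. From the part of each random
line in $\Omega$, delete the points at distance less than $\delta$ from any other
line, random or fixed. Then delete the remaining components shorter than
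$\delta$. The expected length of the random lines in $\Omega$ is $O(\mu)$, and the
expected number of components is $O(\mu^2)$. So the expected deleted length is
$O(\mu^2\delta)=O(\mu^{-2})$.

Let $X$ consist of the surviving segments, the coarse triangulation, and a fixed
square $Q$ with $\Omega$ in its interior. Only the angles of the coarse
triangulation and of $Q$ occur in $X$, and $\lfs\ge\delta/2$ everywhere. Suppose
$\lfs(z)\le r$, where $\delta/2\le r\le h$. We claim that the disk of radius $3r$
about $z$ meets a random line and a second line, random or fixed. Since $h$ is
small, one of the two features that determine $\lfs(z)$ is on a random line. If
the other is not on that line, the claim is clear. If it is, the disk of radius
$r$ contains an end of a surviving segment, and that end is at distance $\delta$
from another line. This proves the claim.

The expected area of $\{z\in Q:\lfs(z)\le r\}$ is therefore
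$O(\mu^2r^2+\mu r\cdot r)=O(\mu^2r^2)$. It follows that
$${\mathbb E}\int_Q\min(\lfs,h)^{-2}
=O\Bigl(h^{-2}+\int_{\delta/2}^h\mu^2r^2\,\frac{dr}{r^3}\Bigr)=O(h^{-2}).$$
By Markov's inequality, we can fix an outcome in which this integral is
$O(h^{-2})$, the deleted length is $O(\mu^{-2})$, and Lemma~\ref{poisson} holds in
every coarse triangle.

Add to $X$ a maximal $h$-separated set of points of $Q$ at distance at least $h$
from $X$. The new local feature size is at least $\min(\lfs,h/2)$. Delaunay
refinement now gives a mesh with $O(h^{-2})$ triangles and angles bounded below.
By maximality of the added set, every triangle has inradius less than $h$, so
its edges have length $O(h)$. Let $\M'$ consist of the triangles in $\Omega$. Our
path lies in the skeleton of $\M'$ except for portions of total length
$O(\mu^{-1}\log\mu)=O(h\log^{3/2}(1/h))$. Lemma~\ref{detour} completes the proof.
\end{proof}

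Both bounds are sharp. One logarithm arises because a path incurs waste at each
of about $\log(1/h)$ distances from its starting point. The further factor
$\log^{1/2}(1/h)$ arises because grading down to a very short edge takes
logarithmically many triangles. In the related setting of networks with bounded
length per unit area, Aldous and Kendall \cite{AK} proved a lower bound on the
average excess that grows like the square root of a logarithm.

\begin{theorem}
\label{gradlow}
Fix $A,\theta,l>0$, and suppose that $\Omega$ contains a disk of radius $10l$.
There is a $c>0$ such that, for all small $h$, every mesh $\M$ with edges of
length at most $h$ and with at most $Ah^{-2}$ triangles satisfies
$$\dev_l(\M)\ge1+ch\log(1/h).$$
If all angles of $\M$ are at least $\theta$, then
$$\dev_l(\M)\ge1+ch\log^{3/2}(1/h).$$
\end{theorem}
\begin{proof}
Constants here depend on $A,\theta,l$. We may assume $\theta\le\pi/3$. Let
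$\beta=\theta/8$, write $\dev_l(\M)=1+\delta$, and put $E=2\delta l+4h$. It
suffices to prove the two lower bounds $ch\log(1/h)$ and $ch\log^{3/2}(1/h)$ for
$E$. We may therefore assume $E\le h\log^2(1/h)$.

{\em Choosing a scale.} Place the origin at the center of the disk. For
$P\in[-l,l]^2$ and $s\in[0,1]$, take a shortest edge path from a vertex within
$h$ of $P$ to a vertex within $h$ of $P+(l+2h)(1,s)$. Make all choices according
to fixed orderings of the vertices and paths. The two vertices are between $l$
and $2l$ apart, so the path has waste at most $E$ for the slope $s$.

Let $t_k=4^k\sqrt{hl}$ for $0\le k\le k_*$, where $k_*$ is the largest index with
$t_{k_*}\le l/10$. Thus $k_*$ has order $\log(1/h)$. Cut the path at its first
points on the vertical lines at distances $t_0,\dots,t_{k_*}$ to the right of
$P$. Let $W_k$ be the waste of the portion ending at the $k$th cut, and put
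$$\overline W_k=\sum_{i\le k}2^{i-k}W_i.$$
Then $\sum_k\overline W_k\le2E$. So we can fix a $k$ with $1\le k\le k_*$ for
which the mean of $\overline W_k$, over uniformly distributed $(P,s)$, is at most
$2E/k_*$. Set
$$t=t_k-t_{k-1}=\tfrac34t_k,\qquad\eta=\frac{24C_\beta}{\beta}\cdot\frac E{k_*}.$$
For small $h$ we have $t/\eta\ge h^{-1/3}$ and $E\le\sqrt{\eta t}$.

Suppose $\overline W_k\le\eta$. The $k$th portion then has waste at most $\eta$.
Apply Lemma~\ref{drift} to each earlier portion, and then the Cauchy--Schwarz
inequality with weights $2^{i-k}$. The vertical distance from the start of the
$k$th portion to the line through $P$ with slope $s$ is at most
\begin{equation}
\label{offset}
2h+\sum_{i<k}\bigl(3\sqrt{2W_it_i}+4W_i\bigr)
\le5E+3\sqrt{2t_k\overline W_k}\le10\sqrt{\eta t}=w/10.
\end{equation}

{\em Choosing a position.} Translate the test lines for $t,\eta,\beta$ by a
uniformly random $z\in[-l/2,l/2]^2$, and take $s_0$ uniformly in $[0,\sigma]$. To
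each line attach its slope $s$ and its point $P$ at horizontal distance $t_{k-1}$
to the left of $z$. By (\ref{offset}), if $\overline W_k\le\eta$ for this pair,
then the $k$th portion of its path follows the line.

For a uniformly chosen test line, the density of $(P,s)$ is at most $4/\beta$
times the uniform density on $[-l,l]^2\times[0,1]$. The expected fraction of
lines with $\overline W_k>\eta$ is thus at most
$(4/\beta)\cdot2E/(k_*\eta)=1/(3C_\beta)$. Also, the expected number of vertices
in $R^+=z+[0,t]\times[-3t,5t]$ is $O(t^2/h^2)$. By Markov's inequality, there is a
choice of $z$ and $s_0$ for which Lemma~\ref{cross} applies and $R^+$ contains
$O(t^2/h^2)$ vertices.

{\em Counting vertices.} By Lemma~\ref{short}, $R^+$ contains at least
$c(t/\eta)^2$ vertices. Hence $\eta\ge ch$, and so $E\ge ch\log(1/h)$.

Now suppose all angles are at least $\theta$. Lemma~\ref{short} gives an
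$\eta$-separated set of at least $c(t/\eta)^2$ vertices $v$, each incident with an
edge of length $O(\eta^2/t)$. At most $2\pi/\theta$ triangles surround an interior
vertex, and two sides of a triangle have ratio at most $1/\sin\theta$. So any two
edges at such a vertex have lengths within a factor $\Lambda=\Lambda(\theta)$ of
each other. Follow a simple edge path from $v$ until it leaves the open disk of
radius $\eta/2$ about $v$. Its $i$th edge has length $O(\Lambda^i\eta^2/t)$, so the
disk contains at least $c\log(t/\eta)\ge c\log(1/h)$ vertices. These disks are
disjoint and lie in $R^+$. Therefore
$$(t/\eta)^2\log(1/h)=O(t^2/h^2).$$
This gives $\eta\ge ch\log^{1/2}(1/h)$, and so $E\ge ch\log^{3/2}(1/h)$.
\end{proof}

\section{Conclusions}

For quasi-uniform meshes of bounded aspect ratio, the best possible deviation
ratio is $1+\Theta(\sqrt{h/l})$, and it can be attained at all scales at once
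with essentially no loss of element quality. Grading reduces the error to within
a precisely known logarithmic factor of $h$. Several questions remain.

\begin{enumerate}
\item Our results are asymptotic. We have not optimized the constants, analyzed
a running time, or carried out experiments. At what mesh size does a tuned
version of ROAD become preferable to a pinwheel mesh?
\item How far above $30^\circ$ can the smallest angle be raised while keeping the
isoperimetric property?
\item Our lower bounds use the fact that each edge has its Euclidean length. They
do not decide whether the error in Corollary~\ref{plane}(b) can be made bounded,
a question discussed in \cite{PT}.
\item What are the optimal rates for approximating the areas of surfaces by faces
of tetrahedral meshes?
\end{enumerate}

\end{document}
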